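# Light axion-like particles in Orbifold GUTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that in orbifold Grand Unified Theories (GUTs) with approximately unified couplings, no axion has a ratio $g_{a\gamma\gamma}/m_a$ above that of the QCD axion. We give a counterexample and derive a bound that replaces this one. The counterexample is an anomaly-free 5d $SU(5)$ theory in which the triplet and doublet components of bulk fermions have identical Kaluza-Klein spectra but opposite $U(1)$ anomalies. It contains an axion-like particle that couples to photons and not to gluons. An exact selection rule makes its potential exponentially small, even when all boundary instantons and boundary operators are unsuppressed. With the usual assumption on heavy charged states in the bulk, we find $g_{a\gamma\gamma}/m_a$ between $10^3$ and $10^{24}$ times the QCD value, and masses down to the Hubble scale. In general, the chiral suppression $K$ of boundary instantons is not limited by the precision of unification. It obeys $K\ge e^{-6\pi\Delta}$, where $\Delta$ is the largest shift that new fermions produce in an inverse gauge coupling. Our model saturates this inequality.

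## 1 Introduction

Grand unification accounts for the charges of the Standard Model (SM) fermions and for the near meeting of the gauge couplings [1], but at energies far beyond experiment. In orbifold GUTs [2–5] the unified group lives in a compact extra dimension and is broken by boundary conditions, which removes the Higgs triplet and the unwanted fermion mass relations. The prediction for the couplings survives if the bulk gauge kinetic term dominates the boundary terms. Following [6], we call this apparent unification.

Axions offer a low-energy test of these ideas. Agrawal, Nee and Reig showed [7] that in 4d GUTs with the standard embedding every axion obeys

$$
r\equiv\frac{g_{a\gamma\gamma}/m_a}{(g_{a\gamma\gamma}/m_a)_{\rm QCD}}\le 1,\qquad 
\left(\frac{g_{a\gamma\gamma}}{m_a}\right)_{\rm QCD}=\frac{\alpha_{\rm em}}{2\pi}\frac{\xi}{\sqrt\chi}. \tag{1.1}
$$

Here $\xi=8/3-1.92$, and $\chi=(75.5\ {\rm MeV})^4$ is the QCD topological susceptibility [8].

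The same authors extended (1.1) to orbifold GUTs [6], with an argument in two parts. Axions from bulk gauge fields, including those that mix with boundary scalars, couple through a GUT-symmetric Chern-Simons (CS) term. Axions on the GUT-breaking boundary can couple to photons alone, but apparent unification leaves boundary instantons unsuppressed, and these make such axions heavy. Their benchmarks have $r\le 4\times10^{-10}$.

Related bounds exist for heterotic strings [9–11] and F-theory GUTs [12], and a non-standard 4d embedding moves the line by a factor of 1.7 [13]. An axion-like particle (ALP) far above the line, such as one causing cosmic birefringence, is therefore regarded as evidence against unification [6, 12, 14].

In this paper we show that orbifold GUTs can contain such an ALP. We construct a sector of bulk fermions that lowers all three inverse couplings by the same amount $\Delta$, so that their differences are unchanged at one loop. The equality follows from a gauge symmetry. The sector contains an ALP $b$ with

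$$
r_b^2\gtrsim\frac{4\chi}{\xi^2\Lambda^4}\,e^{S_b},\qquad S_b=\min\left(6\pi\Delta,\ \frac{2\pi}{\alpha_0}+\pi\Delta\right), \tag{1.2}
$$

where $\Lambda$ is the cutoff and $\alpha_0$ is the unified coupling without the new sector. For $\Delta\gtrsim10$ this is far above the QCD line, while the unified coupling is still perturbative.

We then determine what remains of the bound. Unification restricts the *differences* between the shifts of the three couplings, whereas chiral suppression is limited only by their *sums*. This gives a bound on all axions in terms of $\Delta$, which reduces to (1.1) when there is little new charged matter. Our model shows that its exponent $6\pi\Delta$ cannot be improved.

Several ingredients are known. Bhattiprolu and Martin gave different Peccei-Quinn charges to the parts of a $\mathbf 5+\bar{\mathbf 5}$ in 4d models without a unified gauge group [15]. Building one light multiplet from two bulk multiplets is standard in orbifold GUTs [4, 5]. We use domain-wall fermions [16], anomaly inflow and localised anomalies [17, 18], and the protection of axions by gauge symmetry and by separation in an extra dimension [19–24]. The worldline description of the potential follows [25–27]. What is new is a set of boundary conditions that breaks $SU(5)$ in the anomaly but not in the fermion spectrum, the selection rule that results, and the sharp limit on chiral suppression.

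The spectrum, anomalies, couplings and selection rule are derived exactly. As in [6], the prefactors of the potentials are estimated by dimensional analysis. We also need an assumption on the heavy bulk spectrum, stated in section 3.2.

Section 2 defines the model, and section 3 derives its axion couplings and potential. Section 4 gives the general bound. Section 5 compares with 4d GUTs and string theory, and section 6 concludes.

## 2 Orbifold GUTs with bulk fermions

### 2.1 Orbifold construction

We describe $S^1/(\mathbb Z_2\times\mathbb Z_2')$ as a flat interval $0\le y\le l$. The group $SU(5)$ is unbroken at $y=0$, and is broken to the SM at $y=l$ by $P'={\rm diag}(-1,-1,-1,1,1)$. We start from a non-supersymmetric model of this kind with apparent unification, which we call the base model. It may include extra gauge groups on the boundaries.

As in [6, 21], the base model contains a bulk $U(1)_C$ gauge field with Dirichlet conditions at both ends and a unit CS coupling to the $SU(5)$ instanton density. Its Wilson line $c=\int C_y\,dy$ is a GUT-symmetric axion.

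We add a bulk gauge group

$$
O(2)\times U(1)_V,\qquad O(2)=U(1)_A\rtimes\mathbb Z_2, \tag{2.1}
$$

under which the base model is neutral. We also add $n$ copies of a pair of bulk fermions $\Psi=(\Psi_+,\Psi_-)$ in the $\mathbf 5$ of $SU(5)$, with charges $q_A=\pm1$ and $q_V=1$. The integer $n\ge5$ is coprime to 6.

The $\mathbb Z_2$ exchanges $\Psi_+$ with $\Psi_-$ and sends $A\to-A$, so the members of a pair have equal bulk masses. For simplicity all pairs have the same mass $M$, with $Ml\gg1$.

Let the Pauli matrices act on $(\Psi_+,\Psi_-)$, and let $\gamma_5=+1$ on right-handed spinors. The boundary conditions are

$$
\Psi(0)=\gamma_5\,\sigma_1\,\Psi(0),\qquad \Psi(l)=\gamma_5\,\sigma_3P'\,\Psi(l). \tag{2.2}
$$

At $y=0$ we set $A_\mu=0$, which leaves the $\mathbb Z_2$ unbroken. A unit-charge scalar on this boundary breaks $U(1)_V$ completely.

At $y=l$ the boundary conditions break the $\mathbb Z_2$ and preserve both $U(1)$ factors. A boundary scalar $\Phi=|\Phi|e^{i\varphi}$ with $(q_A,q_V)=(n,0)$ then breaks $U(1)_A$ to $\mathbb Z_n$. This boundary also carries the four Dirac fermions of table 1, with Yukawa couplings

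$$
y_t\,\Phi\,\bar t_Rt_L+y_d\,\Phi^*\bar d_Rd_L+y_s\,\Phi^*\bar s_Rs_L+y_{s'}\,\Phi\,\bar s'_Rs'_L+{\rm h.c.} \tag{2.3}
$$

We take their masses to be of order $M$. Every other gauge-invariant boundary operator is allowed, with a coefficient set by the cutoff.

| Field | SM representation | $q_A$ (left) | $q_A$ (right) | $q_V$ |
|---|---|---|---|---|
| $t$ | $(3,1)_{-1/3}$ | $0$ | $n$ | $1$ |
| $d$ | $(1,2)_{1/2}$ | $0$ | $-n$ | $1$ |
| $s$ | $(1,1)_0$ | $k+n$ | $k$ | $0$ |
| $s'$ | $(1,1)_0$ | $k-1$ | $k-1+n$ | $0$ |

**Table 1.** Dirac fermions at $y=l$. Here $k=(n-1)(n-2)/6$, which is an integer because 3 does not divide $n$.

### 2.2 Spectrum and gauge coupling unification

We choose the sign of the bulk mass so that a mode of 4d mass $m$ has profiles obeying

$$
(\partial_y+M)\psi_R=m\psi_L,\qquad(-\partial_y+M)\psi_L=m\psi_R. \tag{2.4}
$$

Define $\kappa^2=M^2-m^2$, $u=\cosh\kappa l$ and $w=\sinh(\kappa l)/\kappa$. Integrating across the interval gives

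$$
\begin{aligned}
\psi_R(l)&=(u-Mw)\,\psi_R(0)+mw\,\psi_L(0),\\
\psi_L(l)&=-mw\,\psi_R(0)+(u+Mw)\,\psi_L(0).
\end{aligned} \tag{2.5}
$$

The condition at $y=0$ sets $\psi_R(0)=p\,(1,1)$ and $\psi_L(0)=q\,(1,-1)$. At $y=l$ the triplet obeys $\psi_R^+=\psi_L^-=0$, and the doublet obeys $\psi_R^-=\psi_L^+=0$. Hence

$$
(u-Mw)\,p\pm mw\,q=0,\qquad mw\,p\pm(u+Mw)\,q=0, \tag{2.6}
$$

with the upper sign for the triplet. The sign can be absorbed into $q$, so **the triplet and doublet towers are identical**. Using $u^2-M^2w^2=1-m^2w^2$, their common spectrum is given by

$$
\frac{m^2\sinh^2\kappa l}{\kappa^2}=\frac12. \tag{2.7}
$$

For $Ml\gg1$ there is one root below $M$,

$$
m\simeq\sqrt2\,M e^{-Ml}. \tag{2.8}
$$

The light states are therefore $n$ Dirac triplets $T$ and $n$ Dirac doublets $D$.

Their right-handed parts have the profile $(1,1)e^{-My}$ and form $n$ complete $\mathbf 5$'s at $y=0$. These have the same chirality as the SM $\bar{\mathbf 5}$'s, so they have no boundary masses with SM fermions. We assume the base model has no other light fermion that pairs with them.

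Their left-handed parts sit at $y=l$. The triplet $T_L$ belongs to $\Psi_+$ and has $q_A=+1$. The doublet $D_L$ belongs to $\Psi_-$ and has $q_A=-1$.

Every level of the tower fills a complete $\mathbf 5$, so the one-loop correction to the gauge couplings is universal. Let $\alpha_{\rm GUT}^{-1}=4\pi l/g_5^2$, with $g_5$ the bulk coupling below the scale $M$. At fixed low-energy couplings, the running due to the light states between $m$ and $M$ gives

$$
\alpha_{\rm GUT}^{-1}=\alpha_0^{-1}-\Delta,\qquad \Delta=\frac{nMl}{3\pi}, \tag{2.9}
$$

up to terms that do not grow with $Ml$.

There are two small non-universal corrections at this order. The fields $t$ and $d$ give a threshold of size $\log(y_t/y_d)/3\pi$. Boundary kinetic terms for $\Psi$ change the ratio of the light masses by $O(M/\Lambda)$, giving a threshold of order $\Delta/(\Lambda l)$. Both are about $0.1$ in $\alpha_i^{-1}$ for the parameters used below, compared with the tolerance of 3 used in [6].

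### 2.3 Anomaly cancellation

The selection rule below requires $U(1)_A\times U(1)_V$ to be an exact gauge symmetry at $y=l$, so the anomalies must cancel locally. Write $x=F_A/2\pi$ and $v=F_V/2\pi$. Let ${\rm ch}(\mathbf 3)$ and ${\rm ch}(\mathbf 2)$ be the Chern characters of the triplet and doublet, including hypercharge. Their sum is ${\rm ch}(\mathbf 5)$.

The anomaly polynomial of $T_L$, $D_L$, $t$ and $d$ is the six-form part of

$$
\hat A\,e^{v}\left[{\rm ch}(\mathbf 3)\,h(x)+{\rm ch}(\mathbf 2)\,h(-x)\right], \tag{2.10}
$$

where $\hat A$ is the Dirac genus and

$$
h(x)=ne^x+1-e^{nx}=n-\frac{n(n-1)}2x^2-\frac{n(n^2-1)}6x^3+\dots \tag{2.11}
$$

There is no term linear in $x$. Since ${\rm ch}_1(\mathbf 5)=0$, the six-form part of (2.10) is

$$
n\left[\hat A\,e^v\,{\rm ch}(\mathbf 5)\right]_6-\frac{5n(n-1)}2\,x^2v-\frac{n(n^2-1)}6\,x^3. \tag{2.12}
$$

The singlets contribute

$$
\left[\hat A\,(e^{kx}-e^{(k-1)x})(e^{nx}-1)\right]_6=\frac{n(2k+n-1)}2\,x^3=\frac{n(n^2-1)}6\,x^3, \tag{2.13}
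$$

which cancels the last term of (2.12).

The two remaining terms are $SU(5)$ invariant and even in $x$, so they respect the full bulk gauge group. They are also properly quantised: the first is $n$ times a Dirac index density, and the second has an integer coefficient. We choose the total CS term of the gapped bulk, including the part induced by $\Psi$, so that its inflow cancels them.

At $y=0$ the inflow has the opposite sign. The $x^2v$ term vanishes there because $x=0$. The first term is cancelled by the $n$ right-handed $\mathbf 5$'s. Both boundaries are therefore anomaly free.

The CS term contains $n\,v\,{\rm ch}_2(\mathbf 5)$. It follows that **a bulk $SU(5)$ instanton carries $n$ units of $U(1)_V$ charge**. It carries no $U(1)_A$ charge, since the $\mathbb Z_2$ forbids a term $x\,{\rm ch}_2(\mathbf 5)$.

## 3 Axions above the QCD line

### 3.1 Couplings to gauge bosons

The SM gauge fields have three independent topological charges, which are integers on a spin manifold:

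$$
j_3=\int{\rm ch}_2(\mathbf 3),\qquad j_2=\int{\rm ch}_2(\mathbf 2),\qquad j_1=\int{\rm ch}_2(\det\mathbf 2). \tag{3.1}
$$

Here $\det\mathbf 2$ is the singlet of unit hypercharge. A general axion coupling weights the path integral by $\exp(i\sum_i\theta_ij_i)$.

In an electromagnetic background each $j_i$ is proportional to the sum of the squared electric charges, so $j_3:j_2:j_1=\frac13:1:1$. Including the mixing with mesons [8], the photon coupling is $(\alpha_{\rm em}/8\pi)\,\theta_\gamma F\tilde F$, with

$$
\theta_\gamma=\left(\tfrac23-1.92\right)\theta_3+2\theta_2+2\theta_1=\xi\,\theta_3+2\Theta_W+2\Theta_Y. \tag{3.2}
$$

We have defined $\Theta_W=\theta_2-\theta_3$ and $\Theta_Y=\theta_1$. Both vanish for a GUT-symmetric axion.

Our model has two axions. One is $c$. The other is the gauge-invariant combination

$$
\vartheta=n\int_0^lA_y\,dy-\varphi. \tag{3.3}
$$

The Wilson line of $V$ can be gauged away. Integrating out $A_\mu$ gives the decay constant of $\vartheta$,

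$$
f_\vartheta^{-2}=n^2g_A^2\,l+\frac1{2|\Phi|^2}, \tag{3.4}
$$

where $g_A$ is the 5d coupling. Thus $\vartheta$ is mostly a bulk axion for large $|\Phi|$ and mostly a boundary axion for small $|\Phi|$. In the terminology of [6, 23] it is a higher axion.

To find its couplings, set $A_y=0$ by a gauge transformation that vanishes at $y=0$. This preserves (2.2), because $U(1)_A$ is generated by $\sigma_3$, and it has no anomaly by section 2.3. In this gauge $\vartheta=-\varphi$ enters the masses of SM-charged fermions only through the first two terms of (2.3). These give opposite phases to one triplet and one doublet, so

$$
\theta_3=c+\vartheta,\qquad\theta_2=c-\vartheta,\qquad\theta_1=0, \tag{3.5}
$$

up to constants.

The coupling of $\vartheta$ is not GUT symmetric, although the bulk CS term is. The argument of [6] for higher axions assumes that the CS term alone cancels the anomaly of the boundary fermions. Here the non-universal anomaly of $t$ and $d$ is cancelled by $T_L$ and $D_L$, whose mass partners lie on the other boundary.

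QCD sets $\theta_3=0$. The remaining direction has $c=-\vartheta$ and $\Theta_W=-2\vartheta$. It is an ALP with no gluon coupling:

$$
b=f_b\,\vartheta,\qquad f_b^2=f_\vartheta^2+f_c^2,\qquad|g_{b\gamma\gamma}|=\frac{\alpha_{\rm em}}{2\pi}\frac4{f_b}. \tag{3.6}
$$

Here $f_c$ is the decay constant of $c$. Kinetic mixing would change only the value of $f_b$.

### 3.2 A selection rule for the potential

Consider any contribution to the vacuum amplitude. Let $Q_A$, $Q_V$ and $Q_C$ be the total charges that flow through a slice of constant $y$. Charge conservation in the bulk makes them independent of $y$.

At $y=l$ the group $U(1)_V$ is unbroken, and $U(1)_A$ charge can be absorbed only by $\Phi$. Gauge invariance therefore requires

$$
Q_V=0,\qquad Q_A\in n\mathbb Z. \tag{3.7}
$$

It also fixes the dependence on constant axion fields to be $\exp(iQ_A\vartheta/n+iQ_Cc)$.

This argument uses no information about the boundary dynamics. It holds with any gauge-invariant operators, any boundary gauge groups, and boundary instantons of any action. A process confined to one boundary has $Q_A=Q_C=0$ and generates no potential.

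The bulk contains two kinds of charged particle:

- The quanta of $\Psi_\pm$. Each costs an action $Ml$ to cross the interval. By (2.8), a crossing is one insertion of the light mass $m$.
- The $SU(5)$ instantons, which are particles in 5d. Each costs $S_I=2\pi/\alpha_{\rm GUT}$ and carries one unit of $U(1)_C$ charge.

**We assume that these particles give the cheapest way to carry charge across the bulk.** If other charged states, deeply bound states or instantons of cutoff size [28] satisfy (3.7) with a smaller action $S_{\rm UV}$, then $S_{\rm UV}$ replaces the action $S_b$ found below.

Every extra-dimensional axion needs an assumption of this type [21, 26, 27]. For example, a bulk axion solves the strong CP problem only if such effects are below $10^{-10}\chi$. Effects of that size would still allow $r_b\sim10^5$.

Let $N_\pm$ and $\nu$ be the net numbers of $\Psi_\pm$ quanta and instantons that cross. Then $Q_C=\nu$, and (3.7) becomes

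$$
N_++N_-=n\nu,\qquad N_+-N_-\in n\mathbb Z. \tag{3.8}
$$

The first equation is the index theorem at $y=l$, where an arriving instanton creates $n$ fermions.

Adding and subtracting the two conditions shows that $n$ divides $2N_\pm$. Since $n$ is odd, it divides $N_\pm$. Write $N_+=nj_3$ and $N_-=nj_2$, so that $\nu=j_3+j_2$. By (3.5) the phase of the contribution is

$$
(j_3-j_2)\,\vartheta+(j_3+j_2)\,c=j_3\theta_3+j_2\theta_2, \tag{3.9}
$$

which justifies the notation. Its action is at least

$$
S(j_3,j_2)=nMl\,\big(|j_3|+|j_2|\big)+S_I\,|j_3+j_2|. \tag{3.10}
$$

At $\theta_3=0$, a term depends on $b$ only if $j_2\neq0$. There are two cases:

- If $j_3+j_2=0$, then $|j_3|=|j_2|\ge1$, so $S\ge2nMl$.
- If $j_3+j_2\ne0$, then $S\ge nMl+S_I$.

Equation (2.9) gives $nMl=3\pi\Delta$ and $S_I=2\pi(\alpha_0^{-1}-\Delta)$. Every term in the ALP potential therefore has an action of at least

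$$
S_b=\min\left(6\pi\Delta,\ \frac{2\pi}{\alpha_0}+\pi\Delta\right). \tag{3.11}
$$

Instantons of size $\rho>l$ need a separate check, because they feel the 4d running coupling. The QCD ones depend only on $\theta_3$. For $SU(2)$, closing the SM zero modes requires three dimension-six baryon-violating operators [29]. For $l<\rho<1/m$ the integrand per unit $\log\rho$ then scales as

$$
\rho^{-4}\cdot\rho^{\,b_2-2n/3}\cdot\rho^{\,n}\cdot\rho^{-6}=\rho^{\,b_2+n/3-10}, \tag{3.12}
$$

where $b_2\le19/6$ is the beta function coefficient of the base model. The factors come from the measure, the running, the mass insertions and baryon violation. The integrand falls faster for $\rho>1/m$. For $n\le19$ the integral is dominated by $\rho\sim l$, which (3.10) already includes.

### 3.3 The coupling-to-mass ratio

Let $\chi_b$ be the curvature of the ALP potential with respect to $\Theta_W$. We estimate

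$$
\chi_b\lesssim\Lambda^4e^{-S_b}. \tag{3.13}
$$

To be conservative we use the cutoff in the prefactor, where [6] uses $l^{-4}$. We also drop the powers of $M/\Lambda$ and $1/\Lambda l$ that come with each propagator.

Since $m_b^2=4\chi_b/f_b^2$, equation (3.6) gives

$$
r_b=\frac2\xi\sqrt{\frac\chi{\chi_b}}, \tag{3.14}
$$

independently of $f_b$. Together with (3.11) and (3.13), this is the result (1.2).

For $l^{-1}=10^{16}$ GeV and $\Lambda=10^{18}$ GeV it becomes

$$
r_b^2\gtrsim e^{\,S_b-174.2}. \tag{3.15}
$$

For $\alpha_0^{-1}\ge25$, the ALP lies above the QCD line once $\Delta\gtrsim9.3$. Table 2 gives three benchmarks.

| $\alpha_0^{-1}$ | $n$ | $Ml$ | $\Delta$ | $\alpha_{\rm GUT}^{-1}$ | $m$ (GeV) | $S_b$ | $r_b\gtrsim$ | $m_b\lesssim$ (eV) |
|---|---|---|---|---|---|---|---|---|
| 25 | 7 | 14 | 10.4 | 14.6 | $2\times10^{11}$ | 190 | $2\times10^{3}$ | $1\times10^{-12}$ |
| 38 | 7 | 14 | 10.4 | 27.6 | $2\times10^{11}$ | 196 | $5\times10^{4}$ | $6\times10^{-14}$ |
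| 38 | 11 | 13 | 15.2 | 22.8 | $4\times10^{11}$ | 286 | $1\times10^{24}$ | $2\times10^{-33}$ |

**Table 2.** Benchmarks from (2.8), (2.9), (3.11) and (3.15). The value $\alpha_0^{-1}=25$ is the one used in [6]. The value 38 is the smallest of the three SM inverse couplings at $10^{16}$ GeV. The last column takes $f_b=10^{16}$ GeV, for which $|g_{b\gamma\gamma}|\simeq5\times10^{-19}\ {\rm GeV}^{-1}$.

In every row the unified coupling is perturbative and the new charged fermions are far above collider energies. In the last row the ALP is light enough to cause cosmic birefringence, which requires $m_b\lesssim10^{-28}$ eV [14]. It would remain above the QCD line even if (3.13) underestimated the potential by 45 orders of magnitude.

### 3.4 The QCD axion

The larger unified coupling does not harm the solution to the strong CP problem. Terms with $\nu=0$ depend only on $\Theta_W$, so they do not displace $\theta_3$. Terms with $\nu\ne0$ have

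$$
S\ge nMl+S_I=\frac{2\pi}{\alpha_0}+\pi\Delta, \tag{3.16}
$$

which exceeds the instanton action of the base model. The $n$ fermions that must accompany an instanton more than compensate for its smaller action.

One can also remove $C$ from the theory. The single axion $\vartheta$ is then the QCD axion, with $\theta_2=-\theta_3$ and

$$
\frac EN=\frac23-2=-\frac43,\qquad r\simeq4.4. \tag{3.17}
$$

The selection rule is unchanged, so this axion solves the strong CP problem for $S_b\gtrsim200$. Its anomaly ratio differs from both values, $8/3$ and $2/3$, found in the classification of 4d GUTs in [13].

## 4 Boundary instantons and chiral suppression

We now consider a general $SU(5)$ orbifold GUT, with any number of axions coupled to the charges (3.1), and ask what bound survives.

### 4.1 Boundary instantons without D-branes

An $SU(5)$ bundle on a four-manifold is classified by its instanton number, $\nu=j_3+j_2$. A gauge field at $y=l$ can therefore be deformed to the vacuum within a thin layer of the bulk if and only if $\nu=0$. These charges form a lattice with two generators,

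$$
W:\ (j_3,j_2,j_1)=(-1,1,0),\qquad Y:\ (j_3,j_2,j_1)=(0,0,1). \tag{4.1}
$$

Their phases are $\Theta_W$ and $\Theta_Y$, the two non-universal angles in (3.2).

The $W$ instanton needs no D-brane or boundary gauge group. It is an instanton worldline that leaves the boundary inside $SU(2)$, rotates within $SU(5)$, and returns inside $SU(3)$. At size $\rho$ its bulk action scales as $\rho/g_5^2$, so it is not suppressed by the length of the interval. In flat space the $Y$ instanton needs monopole loops [30] or D-instantons, as assumed in [6].

### 4.2 The limit on chiral suppression

Consider Dirac fermions in SM representations $R$, with masses $m_R$ below a matching scale $\mu$. A Majorana fermion counts as half a Dirac fermion. Let $\tau_i(R)\ge0$ be the Dynkin indices, normalised so that a complete $\mathbf 5$ has $\tau_1=\tau_2=\tau_3=1$. The fermions lower $\alpha_i^{-1}(\mu)$ by

$$
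\Delta_i=\frac1{3\pi}\sum_R\tau_i(R)\log\frac\mu{m_R}. \tag{4.2}
$$

We define $\Delta=\max_i\Delta_i$.

The Dirac index is linear in the $\tau_i$. Its coefficients are fixed by the three representations in (3.1), which have $(\tau_3,\tau_2,\tau_1)=(1,0,\frac25)$, $(0,1,\frac35)$ and $(0,0,\frac65)$. This gives

$$
{\rm ind}(R)=\tau_3\left(j_3-\frac{j_1}3\right)+\tau_2\left(j_2-\frac{j_1}2\right)+\frac56\,\tau_1\,j_1. \tag{4.3}
$$

Closing the zero modes of instanton $I=W,Y$ with mass insertions gives the factor

$$
K_I=\prod_R\left(\frac{m_R}\mu\right)^{|{\rm ind}_I(R)|}. \tag{4.4}
$$

From (4.3) we have $|{\rm ind}_W|=|\tau_2-\tau_3|$ and $|{\rm ind}_Y|\le\frac13\tau_3+\frac12\tau_2+\frac56\tau_1$. Summing over $R$ and using the triangle inequality,

$$
3\pi\,|\Delta_2-\Delta_3|\ \le\ -\log K_W\ \le\ 3\pi\,(\Delta_2+\Delta_3), \tag{4.5}
$$

$$
K_W\ge e^{-6\pi\Delta},\qquad K_Y\ge e^{-5\pi\Delta}. \tag{4.6}
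$$

Precise unification makes the left side of (4.5) small, but it does not limit the right side. The right side is reached when no fermion is charged under both $SU(3)$ and $SU(2)$. Our model has this property. With $\mu=\sqrt2M$ it has $K_W=e^{-2nMl}=e^{-6\pi\Delta}$, in agreement with the first case of (3.11). The constant $6\pi$ is therefore optimal, even when the three shifts $\Delta_i$ are equal.

Reference [6] did consider chiral suppression by complete multiplets, and set it aside for three reasons:

1. The triplet and doublet masses must be equal. In our model this follows from (2.7).
2. A larger $\alpha_{\rm GUT}$ makes boundary kinetic terms relatively more important. However, the prediction for the weak mixing angle depends only on the differences $\alpha_i^{-1}-\alpha_j^{-1}$, which are unchanged at one loop.
3. Small instantons might reintroduce the strong CP problem. Equation (3.16) shows that their effect decreases.

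### 4.3 A bound for all axions

Let $a_k$ be the canonically normalised mass eigenstates, with masses $m_k$ and photon couplings $g_k$. Let $\chi_W$ and $\chi_Y$ be the curvatures generated by the two boundary instantons. We assume that these are positive and that the rest of the mass matrix is positive semi-definite. For displacements from the vacuum this means

$$
\sum_km_k^2a_k^2\ \ge\ \chi\,\theta_3^2+\chi_W\Theta_W^2+\chi_Y\Theta_Y^2. \tag{4.7}
$$

Applying the Cauchy-Schwarz inequality to (3.2) gives

$$
\theta_\gamma^2\le\left(\frac{\xi^2}\chi+\frac4{\chi_W}+\frac4{\chi_Y}\right)\sum_km_k^2a_k^2. \tag{4.8}
$$

Now use $\theta_\gamma=(2\pi/\alpha_{\rm em})\sum_kg_ka_k$ and choose $a_k\propto g_k/m_k^2$. The result is

$$
\sum_kr_k^2\le1+\frac{4\chi}{\xi^2}\left(\frac1{\chi_W}+\frac1{\chi_Y}\right). \tag{4.9}
$$

This step is a variant of known multi-axion sum rules and bounds [11, 31, 32].

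Suppose the instanton amplitudes, with the factors (4.4) removed, are at least $\mathcal A$. Then $\chi_I\ge\mathcal AK_I$, and (4.6) gives

$$
\boxed{\ \sum_kr_k^2\ \le\ 1+\frac{4\chi}{\xi^2\mathcal A}\left(e^{6\pi\Delta}+e^{5\pi\Delta}\right).\ } \tag{4.10}
$$

This replaces (1.1). It holds for any number of axions, any mixing between them, and any vector-like fermion representations.

The amplitude $\mathcal A$ depends on the UV completion, and we do not derive it. Reference [6] takes $\mathcal A=l^{-4}e^{-6\pi}$ at $\mu=l^{-1}=10^{16}$ GeV. For that value the leading correction in (4.10) is $e^{6\pi(\Delta-7.26)}$, so the QCD line holds to better than one percent for $\Delta\le7$. This threshold moves by only $0.12$ for each factor of ten in $\mathcal A$. It differs from the threshold in section 3.3 only because we used a larger prefactor there.

## 5 Connection to 4d GUTs and string theory

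Our result does not conflict with the 4d bound of [7]. In a 4d GUT, $T_L$ and $D_L$ would belong to one multiplet and the heavy gauge bosons would convert one into the other. A symmetry acting on them with opposite charges would be broken by gauge interactions, and its axion would get a perturbative mass.

In our model $T_L$ and $D_L$ come from different bulk multiplets. The heavy gauge bosons convert $T_L$ into the doublet of $\Psi_+$, which has the same $U(1)_A$ charge and no light mode at $y=l$. Thus $U(1)_A$ commutes with $SU(5)$ in the bulk while acting non-universally on the light spectrum.

The bound for F-theory GUTs [12] also relies on instantons whose action is tied to the non-universal threshold corrections. Its authors name a small Pfaffian prefactor as the main caveat, and list light vector-like zero modes as one possible cause. Our construction realises the field theory analogue of this caveat while preserving unification. We have not embedded it in string theory, where global consistency conditions may limit $n$ and $\Delta$. We therefore make no claim against the string bounds of [9–12].

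## 6 Discussion

Apparent unification does not by itself confine the axions of an orbifold GUT to lie on or below the QCD line. The boundary conditions (2.2) give triplets and doublets the same spectrum and opposite anomalies. Gauge invariance then requires every contribution to the ALP potential to send either $2n$ heavy fermions, or $n$ fermions and an instanton, across the bulk. With the assumption of section 3.2, the ALP can lie 24 orders of magnitude above the QCD line.

What survives is the bound (4.10). With the instanton amplitudes of [6], it reproduces the QCD line in minimal models and in all models with $\Delta\le7$. Within orbifold GUTs of this kind, an ALP far above the line would point to a substantial amount of charged matter below the unification scale, and so to a larger unified coupling. Such a discovery, including one through cosmic birefringence, would not exclude unification in five dimensions.

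Our construction is not supersymmetric. In a supersymmetric version the scalar partner of $\vartheta$ would split the triplet and doublet masses, so it would have to be stabilised near the symmetric point. We leave this question and the string embedding open.
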